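\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Norm}{\mathrm{Norm}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lifting and halving strongly regular Cayley graphs]{Short proofs of the lifting and halving constructions of strongly regular Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Momihara and Xiang on strongly regular Cayley graphs arising from subdifference sets of the Singer difference sets and from their partitions. The proofs use only Fourier inversion and the quadratic Gauss sum, and they treat the elliptic and hyperbolic constructions together. They also remove a coprimality hypothesis from the hyperbolic construction. As a consequence, $\PG(3,q)$ has a Cameron--Liebler line class with parameter $(q^2-1)/2$ for every prime power $q\equiv1\pmod 4$.
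\end{abstract}

\maketitle

\section{Introduction}

Background on strongly regular graphs (srgs) can be found in \cite{BH}, and their relations with two-weight codes, two-intersection sets and partial difference sets are surveyed in \cite{CK,Ma}. All graphs below are Cayley graphs $\Cay(V,S)$. Here $V$ is a finite abelian group, $S=-S\subseteq V\setminus\{0\}$, and $x,y\in V$ are adjacent when $x-y\in S$. We say that an srg has \emph{type} $(n,r,\epsilon)$ if its parameters are
\[
(v,k,\lambda,\mu)=(n^2,\;r(n-\epsilon),\;\epsilon n+r^2-3\epsilon r,\;r^2-\epsilon r).
\]
These are the Latin square parameters for $\epsilon=1$ and the negative Latin square parameters for $\epsilon=-1$. We recognize such graphs by the usual eigenvalue test.

\begin{theorem}\label{thm:test}
Let $|V|=n^2$ and $|S|=r(n-\epsilon)$, where $0<r<n-1$. If every nontrivial character of $V$ sums over $S$ to $-\epsilon r$ or $\epsilon(n-r)$, then $\Cay(V,S)$ is an srg of type $(n,r,\epsilon)$.
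\end{theorem}

Indeed, these character sums are the restricted eigenvalues. A $k$-regular graph, neither complete nor edgeless, whose restricted eigenvalues lie in $\{\theta_1,\theta_2\}$ is strongly regular with $\mu=k+\theta_1\theta_2$ and $\lambda=\mu+\theta_1+\theta_2$; see \cite[Sections 1.4.9 and 9.1]{BH}.

Momihara and Xiang \cite{MX} constructed srgs of these types in three steps.
\begin{enumerate}
\item \emph{Lifting} \cite[Propositions 3.2 and 3.4]{MX}. A cyclotomic srg on $\F_{q^m}$ determines a subdifference set of the Singer difference set. This set gives an srg on $\F_{q^{2m}}$ (the elliptic lift, first found in \cite{MX14}) and an srg on $\F_{q^m}\times\F_{q^m}$ (the hyperbolic lift).
\item \emph{Halving} \cite[Section 4]{MX}. A partition of the subdifference set, or of its complement, selects half of the lifted set. If the partition satisfies a certain character sum condition, this half again defines an srg.
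\item \emph{Partitions} \cite[Sections 5--7]{MX}. Several partitions satisfy the condition. The principal one \cite[Theorem 7.4]{MX} exists for all odd $q$ and odd $m>1$, and it leads to srgs with the parameters of the affine polar graphs \cite[Corollaries 7.7 and 7.9]{MX}.
\end{enumerate}

The existing proofs of the first two steps expand everything in multiplicative characters and treat the two lifts separately. The first step uses Yamamoto's formula for the character values of a Singer difference set and, for the elliptic lift, the Davenport--Hasse lifting formula. For the second step, \cite{MX} refers to the computations in \cite{BLMX,FMX,Mo}. These use the Davenport--Hasse product formula, and the elliptic case also needs an inductive determination of the sign of a Gauss sum. The proof of \cite[Theorem 7.4]{MX} cuts the set into $(m+1)/2$ pieces and evaluates their character sums case by case, mostly in an appendix.

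Our purpose is to prove all three steps, for the same sets, by short direct arguments. The first follows from the substitution $s\mapsto-1/s$. The second follows from the identity $(z+u)^2=(z+\bar z+2u)z$, valid when $z\bar z=u^2$. For the third, the signed characteristic function of the principal partition is a sum of two eigenfunctions of the Fourier transform, as one sees by completing a square. The only Gauss sums that occur are quadratic, and their signs are not needed. The coprimality hypothesis imposed in \cite{MX} on the hyperbolic halving also disappears. We do not revisit the statements of \cite{MX} that were obtained by computer (Corollary 6.5 and Remarks 7.8 and 7.10).

Section 2 fixes notation. The lifting and halving theorems are proved in Sections 3 and 4. Section 5, which is not used later, treats the semi-primitive and sporadic partitions together. Section 6 treats the principal partition, and then obtains from the same lemma the partition of a conic that underlies \cite{BLMX,FMX}.

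\section{Preliminaries}

Let $q$ be a power of a prime $p$, let $m\ge2$, and put $n=q^m$ and $F=\F_n$. Let $\omega$ be a primitive element of $F$, let $\Tr$ be the trace from $F$ to $\F_q$, and let $\psi$ be the canonical additive character of $F$. We write $\one_S$ for the characteristic function of a set $S$. The Fourier transform of a complex function $f$ on $F$ and its inversion formula are
\[
\widehat f(y)=\sum_{x\in F}f(x)\psi(xy),\qquad
f(x)=\frac1n\sum_{s\in F}\widehat f(-s)\psi(sx).
\]
For odd $q$, let $\eta$ be the quadratic character of $F$, with $\eta(0)=0$, and let $G=\widehat\eta(1)$ be its Gauss sum. For $y\in F$ and $s\in F^*$ we have the elementary formulas \cite[Chapter 5]{LN}
\begin{equation}\label{eq:gauss}
\sum_{x\in F}\eta(x)\psi(xy)=\eta(y)G,\qquad
\sum_{x\in F}\psi(sx^2)=\eta(s)G,\qquad G^2=\eta(-1)n.
\end{equation}

For any $q$ and $\epsilon=\pm1$, define an $F$-algebra $K$ with an involution by
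\[
\begin{array}{lll}
K=\F_{n^2}, & \bar z=z^n, & \text{if }\epsilon=-1,\\[2pt]
K=F\times F, & \overline{(a,b)}=(b,a), & \text{if }\epsilon=1.
\end{array}
\]
In the second case $F$ is embedded diagonally. Put $\Norm(z)=z\bar z$ and $\T(z)=z+\bar z$. The additive characters of $K$ are $z\mapsto\psi(\T(z\bar w))$, $w\in K$, and for a function $\Phi$ on $K$ we write
\[
\cF\Phi(w)=\sum_{z\in K}\Phi(z)\psi(\T(z\bar w)).
\]
The unit group $K^*$ consists of the elements of nonzero norm. The norm takes each nonzero value $n-\epsilon$ times, and hence takes the value zero $(n-\epsilon)+\epsilon n$ times. So $\sum_z\psi(s\,\Norm(z))=\epsilon n$ for $s\in F^*$. Replacing $z$ by $z+w/s$ gives
\begin{equation}\label{eq:square}
\sum_{z\in K}\psi\bigl(s\,\Norm(z)+\T(z\bar w)\bigr)=\epsilon n\,\psi(-\Norm(w)/s).
\end{equation}

\section{The lifting constructions}

\subsection{Subdifference sets}
Let $N$ divide $(n-1)/(q-1)$, and let $C=\langle\omega^N\rangle$, so that $\F_q^*\le C$. From now on $\Cay(F,C)$ is assumed to be strongly regular; that is, $\widehat{\one_C}$ takes exactly two values on $F^*$. Choose either value, and let
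\[
P=\bigcup_{i\in I}\omega^iC,\qquad I\subseteq\Z_N,
\]
be the subset of $F^*$ on which it is taken. Summing over cosets of $\F_q^*$ gives
\[
(q-1)\widehat{\one_C}(t)=q\,|\{x\in tC:\Tr(x)=0\}|-|C|\qquad(t\in F^*).
\]
Thus the two choices of $I$ are the subdifference set of \cite[Section 3.1]{MX} and its complement, and we treat them together.

By the definition of $P$, there are constants $\alpha,\beta,\beta_0$ with $\beta\ne0$ such that
\begin{equation}\label{eq:two}
\widehat{\one_C}=\alpha+\beta\one_P+\beta_0\one_{\{0\}}.
\end{equation}
Taking Fourier transforms at $s\ne0$, we get $n\one_C(-s)=\beta\widehat{\one_P}(s)+\beta_0$, an instance of Delsarte duality \cite{Del}. Since $C$ is a group containing $-1$, it follows that
\begin{equation}\label{eq:inv}
\widehat{\one_P}(1/s)=\widehat{\one_P}(-s)\qquad(s\in F^*).
\end{equation}

\subsection{The elliptic and hyperbolic lifts}
Define
\[
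E=\{z\in K:\Norm(z)\in P\}.
\]
This is the set called $E$ in \cite[Proposition 3.2]{MX} when $\epsilon=-1$, and the set called $H$ in \cite[Proposition 3.4]{MX} when $\epsilon=1$.

\begin{theorem}\label{thm:lift}
For every nonzero $w\in K$,
\[
\cF\one_E(w)=\epsilon\bigl(n\one_E(w)-|P|\bigr).
\]
Hence $\Cay(K,E)$ is an srg of type $(n,|P|,\epsilon)$, where $|P|=(n-1)|I|/N$.
\end{theorem}

\begin{proof}
Fourier inversion gives
\begin{equation}\label{eq:expand}
n\one_E(z)-|P|=\sum_{s\in F^*}\widehat{\one_P}(-s)\psi(s\,\Norm(z)).
\end{equation}
Apply $\cF$ at $w\ne0$. The constant $|P|$ contributes nothing, so \eqref{eq:square} gives
\[
\cF\one_E(w)=\epsilon\sum_{s\in F^*}\widehat{\one_P}(-s)\psi(-\Norm(w)/s).
\]
By \eqref{eq:inv}, the substitution $s\mapsto-1/s$ turns this sum into the right side of \eqref{eq:expand} at $z=w$. This proves the formula. As $E=-E$, $0\notin E$ and $|E|=|P|(n-\epsilon)$, Theorem~\ref{thm:test} applies.
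\end{proof}

\begin{remark}
Formula \eqref{eq:square} is used in the same way in \cite[Section 4]{MX14}, where the resulting sum is then evaluated by the Davenport--Hasse formula. Here \eqref{eq:inv} replaces that evaluation.
\end{remark}

\section{Halving the lifted connection sets}

In the rest of the paper $q$ and $N$ are odd and $\epsilon=\eta(-1)$, so that $4$ divides $n-\epsilon$.

\subsection{The construction}
Let $\gamma$ be a primitive element of $K$ of norm $\omega$ if $\epsilon=-1$, and let $\gamma=(1,\omega)$ if $\epsilon=1$. In both cases $K^*/F^*$ is cyclic of order $n-\epsilon$ and is generated by $\gamma$. Put $\zeta=\sqrt{-1}\in\mathbb C$. Let $\chi$ be the character of $K^*$ that is trivial on $F^*$ and has $\chi(\gamma)=\zeta^N$, extended by zero to $K$. Then $\chi(\gamma^N)=\zeta$, and
\begin{equation}\label{eq:chi}
\chi(z)^2=\eta(\Norm(z)),\qquad \chi(\bar z)=\chi(z)^{-1}\qquad(z\in K^*).
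\end{equation}
The first equality holds on $F^*$ and at $\gamma$, and the second holds because $z\bar z\in F^*$. The function
\[
\kappa=\tfrac12(1+\zeta)\chi+\tfrac12(1-\zeta)\chi^3
\]
equals $1,-1,-1,1$ where $\chi$ equals $1,\zeta,\zeta^2,\zeta^3$, respectively.

Let $(S_1,S_2)$ be a partition of $I$; one part may be empty. Define $g$ on $F$ to be $1$ on $\omega^iC$ for $i\in S_1$, to be $-1$ on $\omega^iC$ for $i\in S_2$, and to be $0$ outside $P$. Put
\[
E_1=\{z\in K:\kappa(z)g(\Norm(z))=1\},\qquad f(x)=\eta(x)g(x^2).
\]
We call $f$ the \emph{sign function} of the partition. Squaring permutes $F^*/C$, because $N$ is odd. Hence the sign functions are exactly the maps $f\colon F\to\{0,\pm1\}$ such that
\begin{equation}\label{eq:sign}
f(x)\ne0\iff x^2\in P,\qquad f(cx)=\eta(c)f(x)\quad(c\in C).
\end{equation}
We call the partition \emph{admissible} if
\begin{equation}\label{eq:adm}
\widehat f(x)=\pm\, G f(x)\qquad\text{for all }x\in F^*,
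\end{equation}
where the sign may depend on $x$.

\begin{remark}
These are the sets and the condition of \cite[Section 4]{MX}. Indeed, $\gamma^{Ni+4j}$ lies in $E_1$ exactly when $(i\bmod 4,\,4j\bmod N)$ belongs to $(\{0,3\}\times S_1)\cup(\{1,2\}\times S_2)$. This is the rule defining the index set $Y$ there, and it identifies $E_1$ with the elliptic half. Suppose that $\epsilon=1$ and, as is assumed there, $\gcd(N,(n-1)/N)=1$. Then every unit has the form $x(y,y^{-1})\gamma^\ell$ with $x\in C$ and $y^N=1$, and it lies in $E_1$ exactly when $\gamma^\ell$ does. This identifies $E_1$ with the hyperbolic half. Finally, $D=\{x:f(x)=1\}$ is the union of the cyclotomic classes of order $2N$ indexed there by $X$, and $f=2\one_D-\one_{D\cup\omega^ND}$. So \eqref{eq:adm}, for the two choices of $I$, gives the two conditions of \cite[Remark 4.3]{MX}.
\end{remark}

\subsection{The character values}
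The next theorem covers Lemmas 4.1, 4.2, 4.4, 4.5 and Remarks 4.3, 4.6 of \cite{MX}, with no condition on $\gcd(N,(n-1)/N)$.

\begin{theorem}\label{thm:half}
Let $w\in K$ be nonzero, and put $x=\Norm(w)^{(N+1)/2}$. Then
\begin{equation}\label{eq:half}
2\,\cF\one_{E_1}(w)=\epsilon\bigl(n\one_E(w)-|P|\bigr)+\kappa(w)\eta(-2x)G\widehat f(x).
\end{equation}
If the partition is admissible, then $\Cay(K,E_1)$ is an srg of type $(n,|P|/2,\epsilon)$.
\end{theorem}

The proof rests on the following lemma, which is a version for $K$ of Sali\'e's evaluation of twisted Kloosterman sums \cite{Sa}.

\begin{lemma}\label{lem:fibre}
For $\nu\in F^*$ and $t\in F$,
\[
\sum_{\Norm(z)=\nu,\ \T(z)=t}\chi(z)=\sum_{u\in F,\ u^2=\nu}\eta(u)\eta(t+2u).
\]
\end{lemma}

\begin{proof}
If $\nu$ is a nonsquare, then $\chi(\bar z)=-\chi(z)$ by \eqref{eq:chi}, so both sides vanish. Let $\nu=u^2$, and put $A=u(2u+t)$ and $B=u(2u-t)$. The right side is $\eta(A)+\eta(B)$. Since $A+B\ne0$ and $u\mapsto-u$ interchanges $A$ and $B$, we may assume that $A\ne0$.

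The sum on the left is over the $z$ with characteristic polynomial $X^2-tX+u^2$. Their number is $1+\epsilon\eta(t^2-4u^2)=1+\eta(AB)$. Each of them satisfies
\[
(z+u)^2=(t+2u)z,\qquad \Norm(z+u)=A,
\]
so $\chi(z)=\chi(z+u)^2=\eta(A)$. The left side is therefore $(1+\eta(AB))\eta(A)=\eta(A)+\eta(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Put $\Phi(z)=\chi(z)g(\Norm(z))$. We claim that, for every $w\in K$ including $0$,
\begin{equation}\label{eq:Phi}
\cF\Phi(w)=\chi(w)\eta(-2x)G\widehat f(x).
\end{equation}
If $\Norm(v)\in C$, the substitution $z\mapsto z/\bar v$ shows that $\cF\Phi(vw)=\chi(v)\cF\Phi(w)$. An element $w$ of norm zero satisfies $vw=w$ for $v=\gamma^N$ or $v=\bar\gamma^N$. As $\chi(v)\ne1$, both sides of \eqref{eq:Phi} then vanish. For any other $w$, the element $v=w/x$ has norm in $C$, so $\cF\Phi(w)=\chi(w)\cF\Phi(x)$. By Lemma~\ref{lem:fibre} and \eqref{eq:gauss},
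\[
\cF\Phi(x)=\sum_{u\in F^*}\eta(u)g(u^2)\sum_{t\in F}\eta(t+2u)\psi(xt)=\eta(x)G\widehat f(-2x).
\]
Since $-2\in C$, we have $\widehat f(-2x)=\eta(-2)\widehat f(x)$ by \eqref{eq:sign}. This proves \eqref{eq:Phi}.

The lemma and this argument apply equally to $\chi^3$. By linearity, \eqref{eq:Phi} remains true when $\chi$ is replaced by $\kappa$ on both sides. Now
\begin{equation}\label{eq:E1}
2\one_{E_1}(z)=\one_E(z)+\kappa(z)g(\Norm(z)).
\end{equation}
Applying $\cF$ at $w\ne0$ gives \eqref{eq:half} by Theorem~\ref{thm:lift}, and applying it at $0$ gives $|E_1|=|E|/2$.

If the partition is admissible, the last term of \eqref{eq:half} is $\pm n\one_E(w)$, because $f(x)\ne0$ exactly when $w\in E$. Hence $\cF\one_{E_1}(w)$ is $-\epsilon r$ or $\epsilon(n-r)$, where $r=|P|/2$. As $E_1$ is invariant under $\F_q^*$, we have $E_1=-E_1$, and Theorem~\ref{thm:test} applies.
\end{proof}

\section{Partitions in the semi-primitive and sporadic cases}

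Theorems 5.1, 5.2, 6.1 and 6.2 of \cite{MX} assert that the partition $(I,\emptyset)$ is admissible in two situations. In the first, $I$ is $\{0\}$ or $\Z_N\setminus\{0\}$. In the second, $-2$ is a power of $p$ modulo $N$. Since $\psi(x^p)=\psi(x)$, we always have $pI=I$. So both situations are covered by the following statement.

\begin{proposition}
If $-2I=I$ in $\Z_N$, then the sign function of $(I,\emptyset)$ satisfies $\widehat f=Gf$ on $F^*$.
\end{proposition}

\begin{proof}
We first recall the standard derivation of Sali\'e's formula (cf.\ \cite[Chapter 12]{IK}). For $c,y\in F^*$, orthogonality and \eqref{eq:gauss} give
\begin{align*}
\sum_{v^2=cy}\psi(2v)&=\frac1n\sum_{x\in F}\psi(xy)\sum_{v\in F}\psi(2v-xv^2/c)\\
&=\frac{\eta(c)}{G}\sum_{x\in F^*}\eta(x)\psi(xy+c/x).
\end{align*}
By hypothesis, $x^2\in P$ if and only if $1/x\in P$. So \eqref{eq:two} gives
\[
\beta f(x)=\eta(x)\Bigl(\sum_{c\in C}\psi(c/x)-\alpha\Bigr)\qquad(x\in F^*).
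\]
The elements $v$ with $v^2\in yC$ form one coset $uC$, and $v^2=cy$ forces $\eta(c)=\eta(y)$. Therefore
\[
\beta\widehat f(y)=\eta(y)G\Bigl(\sum_{v\in uC}\psi(2v)-\alpha\Bigr)=\beta G\,\eta(y)\one_P(u).
\]
Finally, $4I=I$ gives $\one_P(u)=\one_P(u^4)=\one_P(y^2)$.
\end{proof}

\section{Partitions in the subfield case}

Let $m=2d+1\ge3$ and $N=(n-1)/(q-1)$. Then $N$ is odd, $C=\F_q^*$, and $P$ is either $\{t:\Tr(t)\ne0\}$ or $\{t\ne0:\Tr(t)=0\}$. Since $m$ is odd, $\eta$ restricts to the quadratic character of $\F_q$. Let $G_q$ be the quadratic Gauss sum of $\F_q$. By \eqref{eq:gauss} for that field,
\begin{equation}\label{eq:small}
\sum_{s\in\F_q^*}\eta(s)\psi(sy)=G_q\,\eta(\Tr(y))\qquad(y\in F).
\end{equation}

The bilinear form $\Tr(xy)$ is nondegenerate of dimension $2d+1$ over $\F_q$, so there is a $d$-dimensional subspace $W$ with $W\subseteq W^\perp$. Write $W^\perp=W\oplus\F_qb$. Then $\Tr(b^2)\ne0$, since otherwise $b\in W^{\perp\perp}=W$. Fix any function $h\colon F\to\{0,\pm1\}$ that is constant on the cosets of $W^\perp$, vanishes exactly on $W^\perp$, and satisfies $h(cx)=\eta(c)h(x)$ for $c\in\F_q^*$. For example, given a basis $a_1,\dots,a_d$ of $W$, one may take, for $x\notin W^\perp$,
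\begin{equation}\label{eq:h}
h(x)=\eta(\Tr(a_\ell x)),\qquad \ell=\min\{j:\Tr(a_jx)\ne0\}.
\end{equation}

\subsection{The complement of the Singer difference set}
Let $P=\{t:\Tr(t)\ne0\}$. Define
\[
f_1(x)=\eta(\Tr(x^2))h(x),\qquad f_0(a+tb)=\eta(t)\quad(a\in W,\ t\in\F_q),
\]
with $f_0=0$ outside $W^\perp$. As $\Tr((a+tb)^2)=t^2\Tr(b^2)$, the function $f=f_0+f_1$ satisfies \eqref{eq:sign}. For the choice \eqref{eq:h}, the sets $\{f_0=1\}$ and $\{f_1=1\}$ are the sets $B$ and $\bigcup_\ell T_\ell$ of \cite[Section 7.2]{MX}. The following theorem therefore contains \cite[Theorem 7.4]{MX}.

\begin{theorem}\label{thm:part}
We have $\widehat{f_0}=Gf_0$ and $\widehat{f_1}=\eta(2)Gf_1$. Hence the partition with sign function $f_0+f_1$ is admissible.
\end{theorem}

We use a finite analogue of Hecke's identity for the Fourier transform of a Gaussian times a harmonic polynomial \cite[Chapter IV]{SW}.

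\begin{lemma}\label{lem:hecke}
For $s\in\F_q^*$ and $y\in F$, we have $\sum_{z\in W^\perp}\psi(sz^2)=\eta(s)G$ and
\[
\sum_{x\in F}h(x)\psi(sx^2+xy)=\eta(-2)G\,h(y)\,\psi\Bigl(-\frac{y^2}{4s}\Bigr).
\]
\end{lemma}

\begin{proof}
If $z\notin W^\perp$, then
\[
\sum_{a\in W}\psi(s(z+a)^2)=\psi(sz^2)\sum_{a\in W}\psi(2sza)=0.
\]
So $\psi(sz^2)$ sums to zero on every coset of $W^\perp$ other than $W^\perp$ itself, and the first formula follows from \eqref{eq:gauss}. In the second sum put $x=z-y/(2s)$. Since $h$ is constant on the cosets of $W^\perp$, we obtain
\[
\psi\Bigl(-\frac{y^2}{4s}\Bigr)\sum_{z\in F}h\Bigl(z-\frac y{2s}\Bigr)\psi(sz^2)
=\psi\Bigl(-\frac{y^2}{4s}\Bigr)h\Bigl(-\frac y{2s}\Bigr)\eta(s)G.
\]
It remains to note that $h(-y/(2s))=\eta(-2s)h(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:part}]
By \eqref{eq:small}, $G_qf_1(x)=\sum_{s\in\F_q^*}\eta(s)h(x)\psi(sx^2)$. Lemma~\ref{lem:hecke} and the substitution $s\mapsto-1/(4s)$ now give
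\[
G_q\widehat{f_1}(y)=\eta(-2)G\sum_{s\in\F_q^*}\eta(s)h(y)\psi\Bigl(-\frac{y^2}{4s}\Bigr)=\eta(2)G\,G_qf_1(y).
\]
Next, by \eqref{eq:small} again,
\[
\widehat{f_0}(y)=q^d\one_{W^\perp}(y)\,G_q\,\eta(\Tr(by))=q^d\eta(\Tr(b^2))G_q\,f_0(y).
\]
The constant here is $G$, because the first formula of the lemma gives
\begin{equation}\label{eq:G}
G=\sum_{z\in W^\perp}\psi(z^2)=q^d\sum_{t\in\F_q}\psi(t^2b^2)=q^d\eta(\Tr(b^2))G_q.
\end{equation}
As $f_0$ and $f_1$ have disjoint supports, \eqref{eq:adm} follows.
\end{proof}

Theorems~\ref{thm:half} and~\ref{thm:part}, with $|P|=q^{m-1}(q-1)$, give the following.

\begin{corollary}
Let $q$ be an odd prime power, let $m>1$ be odd, and let $\epsilon=\pm1$ satisfy $q\equiv\epsilon\pmod4$. Then there is a strongly regular Cayley graph of type $(q^m,\,q^{m-1}(q-1)/2,\,\epsilon)$.
\end{corollary}

For $\epsilon=-1$ this is \cite[Corollary 7.7]{MX}. For $\epsilon=1$ it is \cite[Corollary 7.9]{MX} without the hypothesis $\gcd(q-1,(q^m-1)/(q-1))=1$.

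\subsection{The Singer difference set when $m=3$}
Let $m=3$ and $P=\{t\ne0:\Tr(t)=0\}$. Write $W=\F_qa$, take $h(x)=\eta(\Tr(ax))$, and put
\[
Z=\{x\in F:\Tr(x^2)=0\},\qquad \delta=\eta(-2\Tr(b^2)).
\]
Define $e(ta)=\delta\eta(t)$ for $t\in\F_q$, with $e=0$ outside $W$. Since $Z\cap W^\perp=W$, the function $f=h\one_Z+e$ satisfies \eqref{eq:sign}.

The discriminant of the trace form is $-\Tr(b^2)$ up to squares, and it is a square because $F/\F_q$ is cyclic of odd degree. So $\delta=\eta(2)$, and $f$ describes the partition of a conic due to Feng, Momihara and Xiang. The next statement is their result \cite[Theorem 3.7 and Remark 3.8]{FMX}, which is quoted in \cite[Theorem 7.1]{MX}.

\begin{proposition}\label{prop:conic}
We have $\widehat f=\eta(-2)Gf$.
\end{proposition}

\begin{proof}
Put $\rho=\eta(-2)G$. By \eqref{eq:small} and \eqref{eq:G}, $\widehat e=\delta G_qh=(\rho/q)h$. By inversion, the transform of $\widehat e$ is $\eta(-1)ne=\rho^2e$, so $\widehat h=q\rho e$. Write $\one_Z(x)=q^{-1}\sum_{s\in\F_q}\psi(sx^2)$ and apply Lemma~\ref{lem:hecke} to the terms with $s\ne0$. This gives
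\[
\widehat{h\one_Z}=\frac1q\widehat h+\frac\rho q\,h\,(q\one_Z-1)=\rho e+\rho h\one_Z-\widehat e.\qedhere
\]
\end{proof}

Theorem~\ref{thm:half} now gives an srg of type $(q^3,(q^2-1)/2,\epsilon)$ for every odd $q$, which includes \cite[Corollaries 7.2 and 7.3]{MX}. For $\epsilon=1$ there is a geometric consequence. A set of lines of $\PG(3,q)$ is a \emph{Cameron--Liebler line class with parameter $r$} if it shares exactly $r$ lines with every spread.

\begin{corollary}\label{cor:CL}
For every prime power $q\equiv1\pmod4$, there is a Cameron--Liebler line class in $\PG(3,q)$ with parameter $(q^2-1)/2$.
\end{corollary}

\begin{proof}
Here $K=F\times F$, and $\Tr(\Norm(z))=0$ is an equation of the Klein quadric. We use the following criterion \cite[Result 2.2]{FMX}. Let $0<r\le(q^2+1)/2$, and let $S$ be an $\F_q^*$-invariant set of $r(q^3-1)$ nonzero vectors on this quadric. If $\cF\one_S(w)=q^3\one_S(w)-r$ for all $w\ne0$, then the lines corresponding to $S$ under the Klein correspondence form a Cameron--Liebler line class with parameter $r$.

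Take $S=E_1$ and $r=|P|/2=(q^2-1)/2$. By Proposition~\ref{prop:conic}, the last term of \eqref{eq:half} equals $n\kappa(w)g(\Norm(w))$. By \eqref{eq:E1}, formula \eqref{eq:half} then reads $\cF\one_{E_1}(w)=n\one_{E_1}(w)-r$, as required.
\end{proof}

\begin{remark}
For $q\equiv5,9\pmod{12}$, Corollary~\ref{cor:CL} is due to De Beule, Demeyer, Metsch and Rodgers \cite{DDMR} and to Feng, Momihara and Xiang \cite{FMX}. The case $q\equiv1\pmod{12}$ is not among the known families listed in \cite{XYZ}, and it appears to be new.
\end{remark}

\end{document}
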